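\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{The complexity of the Redfield--P\'olya formula for unlabelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $u_n$ be the number of unlabelled graphs on $n$ vertices, let $Z_n(x_1,\ldots,x_n)$ be the cycle index of graphs, so that $u_n=Z_n(1,\ldots,1)$, and put $L(n)=\exp\sqrt{\log n\log\log n}$. The classical formula for $Z_n$ has $\exp(\Theta(\sqrt n))$ terms. We show that $Z_n$, and hence $u_n$, can be evaluated exactly in time $\exp(\sqrt n\,L(n)^{-1/2+o(1)})$ and polynomial space. For $Z_n$ this is optimal, including the constant $1/2$. It is optimal unconditionally among transfer matrix formulas, and it is optimal among all algorithms under the randomized exponential time hypothesis. The upper bound also holds for the numbers of unlabelled digraphs, tournaments and connected graphs.
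\end{abstract}

\tableofcontents

\section{Introduction}

Let $u_n$ denote the number of isomorphism classes of simple graphs on $n$ vertices. For a partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ of $n$ having $k_m$ parts equal to $m$, put
\[
c(\lambda)=\sum_{i<j}\gcd(\lambda_i,\lambda_j)+\sum_i\lfloor\lambda_i/2\rfloor .
\]
A permutation of cycle type $\lambda$ fixes $2^{c(\lambda)}$ labelled graphs. The \emph{cycle index of graphs} is the polynomial
\begin{equation}\label{eq:RP}
Z_n(\x)=\sum_{\lambda\vdash n}2^{c(\lambda)}\prod_{m=1}^n\frac{x_m^{k_m}}{m^{k_m}\,k_m!},
\end{equation}
and the theory of Redfield and P\'olya \cite{Red,Pol} gives $u_n=Z_n(1,\ldots,1)$; see \cite{HP}. The sum has $\exp((\pi\sqrt{2/3}+o(1))\sqrt n)$ terms.

In 1982 Wilf \cite{Wilf} raised the problem of how fast $u_n$ can be computed. The assertion that time polynomial in $n$ does not suffice is known as Wilf's conjecture; see \cite[Problem~3.8]{Kla} and \cite[Conjecture~1.1]{Pak}. As Pak explains, the idea behind it is that the formulas of P\'olya theory are intrinsically hard to evaluate, although he himself doubts the conjecture. We know of no earlier algorithm computing $u_n$ in time $\exp(o(\sqrt n))$. Recent progress concerns families with prescribed degrees, such as regular graphs: see \cite{CX} for an $\exp(O(\sqrt n))$ algorithm and \cite{QP} for quasi-polynomial ones. In the other direction, Goldberg \cite{Gold} proved hardness results for the cycle index of a permutation group which is part of the input. These do not apply to a fixed sequence such as \eqref{eq:RP}.

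In this paper we determine the complexity of \eqref{eq:RP}. The answer is
\begin{equation}\label{eq:answer}
\exp\left(\sqrt n\,L(n)^{-1/2+o(1)}\right),\qquad\text{where}\quad L(n)=\exp\sqrt{\log n\,\log\log n}.
\end{equation}
Theorem~\ref{thm:upper} evaluates $Z_n$ at integer points, and in particular computes $u_n$, deterministically in time \eqref{eq:answer} and polynomial space. Thus the classical exponent $\sqrt n$ is divided by a factor which exceeds every power of $\log n$. The algorithm writes $Z_n$ as a product of matrices, each involving a single variable. Theorem~\ref{thm:width} shows, without any hypothesis, that \eqref{eq:answer} is the least possible size of the matrices in such a formula, whatever the order of the variables. Theorem~\ref{thm:eth} shows that, under the randomized exponential time hypothesis, no algorithm evaluates $Z_n$ in time \eqref{eq:answer} with $1/2$ replaced by a larger constant.

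The two lower bounds concern the polynomial $Z_n$ and not its single value $u_n$, so they do not decide Wilf's conjecture. They show that, under the hypothesis just named, any substantially faster way of computing $u_n$ must use something special about the point $(1,\ldots,1)$.

For the upper bound we sum over the cycle lengths in decreasing order of their largest prime factor. Once the primes exceeding $y$ have been treated, a cycle is remembered only through the $y$-smooth part of its length. For large $y$ these parts are small, and for small $y$ there are few of them. This kind of balance is familiar from the analysis of factoring algorithms, and smooth numbers play a related role in McNew's counting problems on the divisor graph \cite{McN}. For the lower bounds we realize a subdivision of an arbitrary graph of bounded degree by integers, in such a way that adjacency corresponds to a large greatest common divisor. We combine this construction with Nisan's rank method \cite{Nis}, the isolation argument of Mulmuley, Vazirani and Vazirani \cite{MVV}, and Dinur's PCP theorem \cite{Din}.

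\section{Notation and preliminaries}\label{sec:prelim}

{\bf Partitions.} We regard a partition as a multiset of positive integers. We write $|\lambda|$ for the sum of its parts, $\lambda\cup\mu$ for the multiset union, and $(m^k)$ for the partition with $k$ parts equal to $m$. Put
\[
e(\lambda)=\sum_{i<j}\gcd(\lambda_i,\lambda_j)\qquad\text{and}\qquad
\langle m,\lambda\rangle=\sum_i\gcd(m,\lambda_i),
\]
so that
\begin{equation}\label{eq:add}
e(\lambda\cup(m^k))=e(\lambda)+m\binom k2+k\langle m,\lambda\rangle .
\end{equation}
We shall work with the polynomial
\[
F_n(q;\x)=\sum_{\lambda\vdash n}q^{e(\lambda)}\prod_{m=1}^n\frac{x_m^{k_m}}{m^{k_m}\,k_m!}.
\]
One recovers $Z_n$ by taking $q=2$ and replacing $x_m$ by $2^{\lfloor m/2\rfloor}x_m$. We set $Z_0=F_0=1$.

\medskip
{\bf Gaussian variables.} The following identity is not needed in the proofs, but it explains the order of summation in Section~\ref{sec:upper}. For $q>1$, let $Y_1,Y_2,\ldots$ be independent centred Gaussian variables, $Y_d$ having variance $\varphi(d)\log q$. Since $\gcd(a,b)=\sum_{d\mid a,\,d\mid b}\varphi(d)$, we have, coefficientwise in $t$,
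\[
\sum_{n\ge0}F_n(q;\x)\,t^n=\mathbb E\,\exp\bigg(\sum_{m\ge1}\frac{x_m\,q^{-m/2}\,t^m}{m}\prod_{d\mid m}e^{Y_d}\bigg).
\]
Integrals with one Gaussian variable for each cycle length occur in the work of Getzler and Kapranov \cite[Section~8]{GK}. Here the variables $Y_d$ with $p\mid d$ appear only in the terms with $p\mid m$, so they can be integrated out one prime at a time.

\medskip
{\bf Smooth numbers.} Let $P(m)$ be the largest prime factor of $m$, with $P(1)=1$. The integer $m$ is \emph{$y$-smooth} if $P(m)\le y$. Let $s_y(m)$ be the largest $y$-smooth divisor of $m$, and let $s_y(\lambda)$ be obtained by applying $s_y$ to every part of $\lambda$; the number of parts does not change. Clearly
\begin{equation}\label{eq:smoothgcd}
\langle m,\lambda\rangle=\langle m,s_y(\lambda)\rangle\qquad\text{if $m$ is $y$-smooth.}
\end{equation}
Let $\Psi(X,y)$ be the number of $y$-smooth integers in $[1,X]$. By a theorem of Canfield, Erd\H os and Pomerance \cite{CEP}, we have $\Psi(X,y)=Xu^{-(1+o(1))u}$ as $u=\log X/\log y\to\infty$, uniformly for $y\ge(\log X)^2$.

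Take $X=\sqrt n\,L(n)^b$ and $y=L(n)^a$, with $1/4\le a\le1$ and $|b|\le1$. Then $u\sim\frac1{2a}\sqrt{\log n/\log\log n}$ and $u\log u\sim\frac1{4a}\log L(n)$. Hence, uniformly in this range,
\begin{equation}\label{eq:psi}
\Psi\big(\sqrt n\,L(n)^b,\,L(n)^a\big)=\sqrt n\,L(n)^{\,b-\frac1{4a}+o(1)}.
\end{equation}

\medskip
{\bf Transfer matrices.} A \emph{transfer matrix formula} for a polynomial $F\in\mathbb C[x_1,\ldots,x_n]$ is an identity
\begin{equation}\label{eq:tm}
F=A_1(x_{\pi(1)})\,A_2(x_{\pi(2)})\cdots A_n(x_{\pi(n)}).
\end{equation}
Here $\pi$ is a permutation, each $A_i$ is a matrix of complex polynomials in one variable, $A_1$ is a row and $A_n$ is a column. Such formulas are also called read-once oblivious algebraic branching programs. The \emph{width} of \eqref{eq:tm} is the largest number of rows or columns of any $A_i$.

Cut the product at some place, and call each variable \emph{left} or \emph{right} accordingly. If $U$ is a monomial in the left variables and $V$ is a monomial in the right variables, then the coefficient of $UV$ in $F$ is the product of a row depending only on $U$ and a column depending only on $V$. The rank of the matrix of these coefficients is therefore at most the width, as observed by Nisan \cite{Nis}.

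\medskip
{\bf Satisfiability.} The \emph{randomized exponential time hypothesis} asserts that, for some $\delta>0$, no randomized algorithm with error probability at most $1/3$ decides the satisfiability of 3-CNF formulas in $v$ variables in time $O(2^{\delta v})$. By the sparsification lemma \cite{IPZ}, it implies that formulas with $s$ clauses cannot be decided in randomized time $2^{o(s)}$.

Let $\alpha(H)$ denote the independence number of a graph $H$. We shall use the quasi-linear PCP theorem in the following standard form.

\begin{thm}[\cite{Din,PY}]\label{thm:pcp}
--- There are positive constants $\Delta,\gamma,C$ and a polynomial time algorithm with the following property. Given a 3-CNF formula with $s\ge3$ clauses, it outputs an integer $\alpha_0$ and a graph $H$ of maximum degree at most $\Delta$ on $N\le s(\log s)^C$ vertices. If the formula is satisfiable then $\alpha(H)\ge\alpha_0$, and otherwise $\alpha(H)\le\alpha_0-\gamma N$.
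\end{thm}

Indeed, Dinur's theorem gives a 3-CNF formula of size $s(\log s)^{O(1)}$ with a constant gap. The reductions of Papadimitriou and Yannakakis, first to formulas with boundedly many occurrences of each variable and then to independent sets, increase the size by a constant factor.

\section{A transfer matrix formula}\label{sec:upper}

Throughout this section $n$ is fixed, and $p$ denotes either $1$ or a prime not exceeding $n$.

\subsection{The states}

For a positive integer $m$, put $\omega_p(m)=m/p$ if $p\mid m$, and $\omega_p(m)=m$ otherwise. Let $\mathcal M_p$ be the set of partitions $\mu$, including the empty one, whose parts are $p$-smooth and satisfy
\begin{equation}\label{eq:budget}
\sum_i\omega_p(\mu_i)\le n/p .
\end{equation}
Such a partition has at most $n$ parts, each at most $n$.

\begin{prop}\label{prop:states}
--- Uniformly in $p$, we have $\log|\mathcal M_p|\le\sqrt n\,L(n)^{-1/2+o(1)}$.
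\end{prop}

\begin{proof}
Let $X\ge1$. The map $\omega_p$ is at most two-to-one and preserves $p$-smoothness. So at most $2\Psi(X,p)$ of the $p$-smooth integers $m$ satisfy $\omega_p(m)\le X$. A partition $\mu\in\mathcal M_p$ is determined by the multiplicities of these integers and by the list of its other parts. By \eqref{eq:budget}, this list has length at most $n/(pX)$. Therefore
\[
|\mathcal M_p|\le(n+1)^{E},\qquad\text{where}\quad E=2\Psi(X,p)+\frac n{pX}.
\]
Write $L=L(n)$ and $p=L^a$. Since $\log(n+1)=L^{o(1)}$, it suffices to choose $X$ so that $E\le\sqrt n\,L^{-1/2+o(1)}$.

If $a\ge1$, take $X=\sqrt{n/p}$. The trivial bound $\Psi(X,p)\le X$ gives $E\le3\sqrt{n/L}$.

If $a\le1/4$, take $X=\sqrt{nL}$. Then $n/(pX)\le\sqrt{n/L}$, and \eqref{eq:psi} gives $\Psi(X,p)\le\Psi(X,L^{1/4})=\sqrt n\,L^{-1/2+o(1)}$.

If $1/4\le a\le1$, take $X=\sqrt n\,L^b$ with $b=\frac12\left(\frac1{4a}-a\right)$. By \eqref{eq:psi},
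\[
E=\sqrt n\,L^{-\frac12\left(a+\frac1{4a}\right)+o(1)},
\]
and $a+\frac1{4a}\ge1$.
\end{proof}

\subsection{The evaluation}

List the integers $1,\ldots,n$ as $m_1,\ldots,m_n$, in such a way that the numbers $p_i=P(m_i)$ are non-increasing. Put
\[
\mathcal T_0=\{(0,\varnothing)\}\qquad\text{and}\qquad
\mathcal T_i=\{0,1,\ldots,n\}\times\mathcal M_{p_i}\quad(1\le i\le n).
\]
We define a matrix $A_i$ with rows indexed by $\mathcal T_{i-1}$ and columns indexed by $\mathcal T_i$. If there is an integer $k\ge0$ such that
\begin{equation}\label{eq:step}
t'=t+km_i\qquad\text{and}\qquad\mu'=s_{p_i}(\mu)\cup(m_i^k),
\end{equation}
then the entry in row $(t,\mu)$ and column $(t',\mu')$ is
\begin{equation}\label{eq:entry}
\frac{t'!}{t!\;m_i^k\,k!}\;q^{\,m_i\binom k2+k\langle m_i,\mu\rangle}\;x_{m_i}^k .
\end{equation}
All other entries are zero. The first factor of \eqref{eq:entry} is an integer, being $\binom{t'}{t}$ times the number of permutations of cycle type $(m_i^k)$. Let $\mathbf v$ be the column indexed by $\mathcal T_n$ whose entry at $(t,\mu)$ is $1$ if $t=n$ and $0$ otherwise.

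\begin{prop}\label{prop:product}
--- We have $n!\,F_n(q;\x)=A_1A_2\cdots A_n\mathbf v$.
\end{prop}

\begin{proof}
The right-hand side is a sum over the sequences of states $(t_i,\mu_i)\in\mathcal T_i$ which satisfy \eqref{eq:step} at every step and have $t_n=n$. Such a sequence is determined by the values of $k$ at its $n$ steps. These values are the multiplicities of $m_1,\ldots,m_n$ in a partition $\lambda$ of $n$.

We check that every $\lambda\vdash n$ occurs. Let $\lambda^{(i)}$ consist of the parts of $\lambda$ lying in $\{m_1,\ldots,m_i\}$, and put
\[
t_i=|\lambda^{(i)}|,\qquad\mu_i=s_{p_i}(\lambda^{(i)}).
\]
The relations \eqref{eq:step} hold because $s_{p_i}\circ s_{p_{i-1}}=s_{p_i}$ and $s_{p_i}(m_i)=m_i$. It remains to see that $\mu_i\in\mathcal M_p$, where $p=p_i$. Every part $m$ of $\lambda^{(i)}$ has $P(m)\ge p$. If $P(m)>p$, then $\omega_p(s_p(m))\le s_p(m)\le m/p$. If $P(m)=p$, then $s_p(m)=m$ and $\omega_p(m)=m/p$. Summing over the parts gives \eqref{eq:budget}.

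Finally, for $i\ge2$ the integer $m_i$ is $p_{i-1}$-smooth, so \eqref{eq:smoothgcd} gives $\langle m_i,\mu_{i-1}\rangle=\langle m_i,\lambda^{(i-1)}\rangle$; for $i=1$ both sides vanish. By \eqref{eq:add}, the exponents of $q$ along the sequence add up to $e(\lambda)$. The quotients $t_i!/t_{i-1}!$ multiply to $n!$. Thus the sequence contributes $n!$ times the term of $\lambda$ in $F_n$.
\end{proof}

\begin{thm}\label{thm:upper}
--- There is a deterministic algorithm which, given $n$ and integers $q,x_1,\ldots,x_n$ of at most $b$ bits each, computes $F_n(q;\x)$ and $Z_n(\x)$ in time
\[
\exp\left(\sqrt n\,L(n)^{-1/2+o(1)}\right)b^{O(1)}
\]
and in space polynomial in $n$ and $b$.
\end{thm}

\begin{proof}
It suffices to treat $F_n$. Put $T=\max_i|\mathcal T_i|$. A state has a description of polynomial length. In terms of multiplicities, $\mathcal M_p$ is the set of non-negative integer solutions of one linear inequality with positive coefficients. Hence each $\mathcal T_i$ can be listed in lexicographic order, in polynomial space and with polynomial time per state.

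The exponent of $q$ in \eqref{eq:entry} is at most $2n^2$, so any entry of $A_i$ can be computed in polynomial time. An entry of a product $A_{i+1}\cdots A_j$ is a sum of at most $(n+1)^n$ products of at most $n$ such entries. It is therefore an integer with polynomially many bits.

To save space we compute these entries by recursive halving, as in Savitch's theorem. For $j-i\ge2$, put $h=\lfloor(i+j)/2\rfloor$. We run through the states of $\mathcal T_h$, compute for each of them the relevant entries of $A_{i+1}\cdots A_h$ and $A_{h+1}\cdots A_j$, and accumulate their products. The recursion has depth $\lceil\log_2n\rceil$. Each call makes at most $2T$ further calls and uses polynomial space of its own.

After summing over the final states and dividing by $n!$, we obtain $F_n(q;\x)$ in time $(2T)^{O(\log n)}(nb)^{O(1)}$ and polynomial space. Since $\log n=L(n)^{o(1)}$, the theorem follows from Proposition~\ref{prop:states}.
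\end{proof}

\begin{cor}\label{cor:counts}
--- The numbers of unlabelled graphs, connected graphs, digraphs, oriented graphs, tournaments and binary relations on $n$ points can be computed in time $\exp(\sqrt n\,L(n)^{-1/2+o(1)})$ and polynomial space.
\end{cor}

\begin{proof}
A permutation has $\gcd(m,m')$ orbits on the unordered pairs joining a cycle of length $m$ to a different cycle of length $m'$, and none of its powers reverses such a pair. Inside a cycle of length $m$ there are $\lfloor(m-1)/2\rfloor$ orbits of pairs which are never reversed. If $m$ is even, there is one further orbit, whose pairs are reversed. By Burnside's lemma, the required numbers are the following values of $F_n(q;\x)$:
\[
\begin{array}{l|c|l}
 & q & x_m\\ \hline
\text{graphs} & 2 & 2^{\lfloor m/2\rfloor}\\
\text{digraphs without loops} & 4 & 2^{m-1}\\
\text{oriented graphs} & 3 & 3^{\lfloor(m-1)/2\rfloor}\\
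\text{tournaments} & 2 & 2^{(m-1)/2}\text{ for odd $m$, and $0$ for even $m$}\\
\text{binary relations} & 4 & 2^m
\end{array}
\]
The numbers $u_j'$ of connected graphs, for $j\le n$, are found from $u_1,\ldots,u_n$ in polynomial time by means of the identity $\sum_{j\ge0}u_jt^j=\prod_{j\ge1}(1-t^j)^{-u_j'}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The worst case in Proposition~\ref{prop:states} occurs for primes of size about $L(n)^{1/2}$. We now show that products of such primes can imitate any graph of bounded degree on $\sqrt n\,L(n)^{-1/2-o(1)}$ vertices. Both lower bounds will follow from this.

\subsection{Graphs and common divisors}

For a simple graph $H$, let $H^{[r]}$ be the graph obtained by replacing every edge by a path with $r$ edges. We call the vertices of $H$ the \emph{branch vertices} of $H^{[r]}$.

\begin{prop}\label{prop:embed}
--- Fix an integer $\Delta\ge1$. For all large $N$ there are positive integers $r,w,M$, with $r\ge3$ odd, such that
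\begin{equation}\label{eq:params}
M=N^2L(N^2)^{1+o(1)}\qquad\text{and}\qquad r^2N=o(w),
\end{equation}
and such that the following holds. Given a graph $H$ on $N$ vertices with maximum degree at most $\Delta$, one can sample, in time polynomial in $N$, integers $m(f)$ indexed by the vertices $f$ of $H^{[r]}$, for which:
\begin{enumerate}
\item[(i)] $m(f)\ge2w$ for every $f$, and $\sum_fm(f)\le M$;
\item[(ii)] $\gcd(m(f),m(g))\ge w$ whenever $f$ and $g$ are adjacent;
\item[(iii)] the sum $\mathcal E$ of $\gcd(m(f),m(g))$, over the unordered pairs of distinct non-adjacent vertices, has expectation $o(Nw)$, uniformly in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Parameters.} Put $\ell=\log N$ and $\Lambda=\sqrt{2\ell\log\ell}$, so that $\Lambda\sim\log L(N^2)$. Choose an odd integer $r\sim\sqrt{2\ell/\log\ell}$ and an integer $B\sim5\Lambda$. Then
\[
r=o(\Lambda),\qquad r^2=o(\ell),\qquad r\log B\sim\Lambda/2,\qquad\ell/r\sim\Lambda/2 .
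\]
For a power of two $y$, put $y_i=2^{i-1}y$ for $1\le i\le r$, and $w=y_1\cdots y_{r-1}$. Take the least $y$ for which $w\ge NB^r\ell^2$. Since $r^2=o(\ell)$ we have $y>1$, and minimality gives $w\le2^rNB^r\ell^2$. As $\log w=(r-1)\log y+O(r^2)$, we obtain
\begin{equation}\label{eq:sizes}
w=Ne^{(1/2+o(1))\Lambda}\qquad\text{and}\qquad y_i=e^{(1/2+o(1))\Lambda},
\end{equation}
uniformly in $i$. Put $M=\Delta rN\cdot2^rwy_r$. Then \eqref{eq:params} follows from \eqref{eq:sizes}.

Let $Q_i$ be the set of primes in $(y_i,2y_i]$. These sets are disjoint, and they can be listed in time $N^{o(1)}$. By the prime number theorem, $|Q_i|\ge y_i/(2\log y_i)$ for large $N$. Hence
\begin{equation}\label{eq:B}
1+\frac{2y_i}{|Q_i|}\le1+4\log y_r\le B\le y .
\end{equation}

\emph{Words.} We represent each vertex $f$ of $H^{[r]}$ by a word $(f(1),\ldots,f(r))$ whose letters are vertices of $H$. A branch vertex $u$ is represented by $(u,\ldots,u)$.

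Orient the edges of $H$ arbitrarily, and colour them greedily with colours $1,\ldots,2\Delta$ so that incident edges have different colours. We may assume that $r\ge4\Delta$. For an edge from $u$ to $v$ of colour $\nu$, choose an ordering of $\{1,\ldots,r\}$ which begins with $2\nu-1$ and ends with $2\nu$. Along the corresponding path, change the letters from $u$ to $v$ one position at a time, in this order.

Adjacent vertices differ in exactly one position. We claim that distinct non-adjacent vertices $f,g$ differ in at least two. This is clear if they lie on a common path, or if they have no letter in common. Otherwise they are interior vertices of the paths of two different edges, of colours $\nu\ne\nu'$, with a common endpoint $u$. Since $u$ is their only common letter, they differ at every position where either of them has a letter other than $u$. For $f$ there is such a position in $\{2\nu-1,2\nu\}$, and for $g$ there is one in $\{2\nu'-1,2\nu'\}$. This proves the claim.

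Each letter occurs in at most $\Delta r$ words. So $H^{[r]}$ has at most $\Delta rN$ vertices, and at most $(\Delta r)^2N$ pairs of words have a letter in common.

\emph{Labels.} For each position $i$ and each vertex $u$ of $H$, choose $\xi_{i,u}\in Q_i$ uniformly and independently. Put
\[
m(f)=\prod_{i=1}^r\xi_{i,f(i)} .
\]
Then $wy_r\le m(f)\le2^rwy_r$, which gives (i). If $f$ and $g$ differ only in position $j$, then $\gcd(m(f),m(g))\ge\prod_{i\ne j}y_i\ge w$, which gives (ii).

Since the $Q_i$ are disjoint, $\gcd(m(f),m(g))$ is the product of the independent factors $\gcd(\xi_{i,f(i)},\xi_{i,g(i)})$. The $i$th factor is always at most $2y_i$. If $f(i)\ne g(i)$, its expectation is at most $B$, by \eqref{eq:B}. Thus a pair with no common letter contributes at most $B^r$ to the expectation of $\mathcal E$. By the claim, any other non-adjacent pair contributes at most
\[
2^rwy_r\,(B/y)^2\le4^rB^2w/y .
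\]
It follows that
\[
\mathbb E\,\mathcal E\le(\Delta rN)^2B^r+(\Delta r)^2N\,\frac{4^rB^2w}{y}
\le(\Delta r)^2\left(\frac1{\ell^2}+\frac{4^rB^2}{y}\right)Nw .
\]
The right-hand side is $o(Nw)$, because $r^2=o(\ell)$ and $r^24^rB^2=e^{o(\Lambda)}$.
\end{proof}

\subsection{The width}

\begin{thm}\label{thm:width}
--- The least width of a transfer matrix formula for $Z_n$ is $\exp\left(\sqrt n\,L(n)^{-1/2+o(1)}\right)$.
\end{thm}

\begin{proof}
The upper bound follows from Propositions~\ref{prop:states} and~\ref{prop:product}.

For the lower bound, fix $\varepsilon>0$ and take an even integer $N\sim\sqrt n\,L(n)^{-1/2-\varepsilon}$. By \cite{Bol}, there are an absolute constant $h>0$ and, for every large even $N$, a cubic graph $H$ on $N$ vertices in which every set $U$ of at most $N/2$ vertices is joined to its complement by at least $h|U|$ edges. Apply Proposition~\ref{prop:embed} to $H$, and fix labels for which $\mathcal E=o(Nw)$. By \eqref{eq:params}, we have $M=nL(n)^{-2\varepsilon+o(1)}\le n$ for large $n$.

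Call a vertex $f$ of $H^{[r]}$ \emph{good} if the sum of $\gcd(m(f),m(g))$, over the vertices $g\ne f$ not adjacent to $f$, is at most $w/2$. At most $4\mathcal E/w=o(N)$ vertices are not good. By (i), distinct non-adjacent good vertices have distinct labels. In particular, the good branch vertices have distinct labels.

Now consider a formula \eqref{eq:tm} for $Z_n$. For a given cut, call $f$ left or right according to the side on which $x_{m(f)}$ lies. We can place the cut so that exactly $\lfloor N/3\rfloor$ good branch vertices are left. The number of all left branch vertices then lies between $N/4$ and $N/2$. So at least $hN/4$ edges of $H$ join a left vertex to a right vertex. Since $H$ is cubic, these edges contain a matching of size at least $hN/20$.

The paths of $H^{[r]}$ corresponding to this matching are disjoint, and no edge of $H^{[r]}$ joins two of them. Discard the paths containing a vertex which is not good. There remain $K$ paths, where $hN/30\le K\le N$. On the $i$th of them choose adjacent vertices $f_i,g_i$, with $f_i$ left and $g_i$ right. The $2K$ labels of these vertices are distinct and greater than $1$. The matrix $G_{ij}=\gcd(m(f_i),m(g_j))$ satisfies
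\begin{equation}\label{eq:dominant}
G_{jj}\ge w\qquad\text{and}\qquad\sum_{i\ne j}G_{ij}\le w/2\qquad(1\le j\le K).
\end{equation}

By the pigeonhole principle, there is a set $\mathcal A\subset\{0,1\}^K$ of size at least $2^K/(n+1)^2$ on which both $\sum_ia_im(f_i)$ and $\sum_ia_im(g_i)$ are constant. These two constants add up to at most $M\le n$. For $a,b\in\mathcal A$, let $\lambda_{a,b}\vdash n$ consist of the parts $m(f_i)$ with $a_i=1$, the parts $m(g_j)$ with $b_j=1$, and parts equal to $1$. The number of parts equal to $1$ does not depend on $a$ or $b$.

The monomial of $\lambda_{a,b}$ is thus a left monomial depending only on $a$, times a right monomial depending only on $b$. By \eqref{eq:RP}, its coefficient in $Z_n$ has the form
\[
\rho(a)\,\rho'(b)\,2^{\,a^{\mathsf T}Gb},\qquad\text{with}\quad\rho(a),\ \rho'(b)>0 .
\]
By Section~\ref{sec:prelim}, the width is at least the rank of the matrix $D=\big(2^{a^{\mathsf T}Gb}\big)_{a,b\in\mathcal A}$.

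We show that $\det D\ne0$. Let $\tau$ be a permutation of $\mathcal A$ which moves exactly $s$ elements. Let $t_j$ be the number of $a\in\mathcal A$ with $a_j=1$ and $\tau(a)_j=0$. As $\tau$ is a permutation, $t_j$ is also the number of $a$ with $a_j=0$ and $\tau(a)_j=1$. In particular $2\sum_jt_j\ge s$. By \eqref{eq:dominant}, the entry $(a^{\mathsf T}G)_j$ is at least $w$ if $a_j=1$, and at most $w/2$ if $a_j=0$. Hence
\[
\sum_{a\in\mathcal A}a^{\mathsf T}G\,\big(a-\tau(a)\big)\ \ge\ \frac w2\sum_jt_j\ \ge\ \frac{ws}4 .
\]
So the term of $\tau$ in $\det D$ is, in absolute value, at most $2^{-ws/4}$ times the term of the identity. At most $2^{Ks}$ permutations move exactly $s$ elements. By \eqref{eq:params} we have $w\ge4K+4$ for large $n$, and then
\[
\sum_{s\ge2}2^{(K-w/4)s}\le\frac12 .
\]
Thus $D$ is invertible, and the width is at least $2^{hN/30}/(n+1)^2$. Since $\varepsilon$ was arbitrary, the theorem follows.
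\end{proof}

\subsection{The running time}

\begin{thm}\label{thm:eth}
--- Assume the randomized exponential time hypothesis, and let $\varepsilon>0$. Then no algorithm, deterministic or randomized with error probability at most $1/3$, computes $Z_n(\x)$ for all $n$ and all integers $x_1,\ldots,x_n$ of at most $b$ bits in time
\[
\exp\left(O\big(\sqrt n\,L(n)^{-1/2-\varepsilon}\big)\right)b^{O(1)}.
\]
\end{thm}

\begin{proof}
Suppose that such an algorithm exists. Given a 3-CNF formula with $s$ clauses, construct $H$, $N$ and $\alpha_0$ as in Theorem~\ref{thm:pcp}. We may assume that $N$ is large, since otherwise $\alpha(H)$ can be found directly. Apply Proposition~\ref{prop:embed}, and let $V$ be the vertex set of $H^{[r]}$, so that $|V|\le\Delta rN$.

Replacing an edge by a path with three edges increases the independence number by exactly one \cite{Polj}. Since $r$ is odd,
\[
\alpha(H^{[r]})=\alpha(H)+\frac{r-1}2\,|E(H)| .
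\]
It therefore suffices to find $\alpha(H^{[r]})$ with an error of at most $\gamma N/3$. We shall read it off from a $2$-adic valuation.

\emph{The evaluation point.} Put $R=10|V|$. For $f\in V$, choose $\theta_f\in\{1,\ldots,R\}$ uniformly and independently. Define
\[
x_m=m\,2^{-\lfloor m/2\rfloor}\sum_{f:\ m(f)=m}2^{\theta_f-w}\quad(1\le m\le M),
\qquad\qquad S=\sum_{t=0}^MZ_t(x_1,\ldots,x_t).
\]
The numbers $2^{(w+1)m}x_m$ are integers with $N^{O(1)}$ bits, and substituting them for the $x_m$ multiplies $Z_t$ by $2^{(w+1)t}$. So the rational number $S$ can be computed by $M$ calls to the supposed algorithm.

By \eqref{eq:RP} and the multinomial theorem,
\begin{equation}\label{eq:S}
S=\sum_\kappa2^{e(\lambda_\kappa)}\prod_{f\in V}\frac{2^{(\theta_f-w)\kappa_f}}{\kappa_f!}.
\end{equation}
Here $\kappa$ runs over the vectors in $\mathbb Z_{\ge0}^V$ with $\sum_f\kappa_fm(f)\le M$, and $\lambda_\kappa=\bigcup_f\big(m(f)^{\kappa_f}\big)$. This holds whether or not the labels are distinct. Let $v_2$ be the $2$-adic valuation, and let $W(\kappa)$ be the valuation of the term of $\kappa$ in \eqref{eq:S}.

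\emph{The terms of least valuation.} Suppose that $\kappa_f\ge1$, and let $\kappa'$ be obtained from $\kappa$ by lowering $\kappa_f$ by one. Then $\kappa'$ also occurs in \eqref{eq:S}, and
\[
W(\kappa)-W(\kappa')=(\kappa_f-1)\,m(f)-v_2(\kappa_f)+\sum_{g\ne f}\kappa_g\gcd(m(f),m(g))+\theta_f-w .
\]
If $\kappa_f\ge2$, this is positive, because $m(f)\ge2w$ and $v_2(\kappa_f)\le\kappa_f-1$. If $\kappa_f=1$ and $\kappa_g\ge1$ for some neighbour $g$ of $f$, it is positive by (ii). Hence every minimizer of $W$ is the indicator vector of an independent set of $H^{[r]}$.

Conversely, by (i), every independent set $I$ occurs in \eqref{eq:S}, and
\[
-w|I|\le W(I)\le-w|I|+\mathcal E+R|V| .
\]
It follows that
\begin{equation}\label{eq:approx}
\left|\alpha(H^{[r]})+\frac{\min W}{w}\right|\le\frac{\mathcal E+10|V|^2}{w}.
\end{equation}
By \eqref{eq:params}, we have $|V|^2=o(Nw)$. So, by (iii) and Markov's inequality, the right-hand side of \eqref{eq:approx} is at most $\gamma N/3$ with probability $1-o(1)$.

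\emph{Isolation.} To exclude cancellation in \eqref{eq:S} we argue as in \cite{MVV}. Fix the labels, a vertex $f$, and all the $\theta_g$ with $g\ne f$. The minimum of $W$ over the independent sets containing $f$ equals $\theta_f$ plus a constant. The minimum over those not containing $f$ is a constant. The two minima therefore agree for at most one value of $\theta_f$.

If $W$ has two minimizers, then these minima agree for some $f$. Hence the minimizer is unique with probability at least $1-|V|/R=9/10$. In that case $S\ne0$ and $v_2(S)=\min W$.

\emph{Conclusion.} Repeat each of the $M$ calls $O(\log M)$ times and take the most frequent answer, so that all the answers are correct with probability $1-o(1)$. Then, with probability at least $9/10-o(1)$, the number $-v_2(S)/w$ differs from $\alpha(H^{[r]})$ by at most $\gamma N/3$. This decides the satisfiability of the formula.

By \eqref{eq:params} and the bound $N\le s(\log s)^C$, the logarithm of the total running time is at most
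\[
O\big(\sqrt M\,L(M)^{-1/2-\varepsilon}\big)+O(\log s)=N\,L(N^2)^{-\varepsilon+o(1)}+O(\log s)=o(s).
\]
This contradicts the hypothesis.
\end{proof}

\begin{rem}
The reduction in the last proof takes polynomial time. Consequently, if $Z_n$ can be evaluated at integer points in time polynomial in $n$ and $b$, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{rem}

\end{document}
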